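\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tY}{\widetilde Y}
\newcommand{\cone}{\omega_{\mathrm{cone}}}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title[The conical Monge--Amp\`ere equation with H\"older density]
{Global Laplacian and $C^{2,\alpha}$ estimates for the conical complex
Monge--Amp\`ere equation with H\"older density}
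\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex Monge--Amp\`ere equation, cone singularities,
normal crossing divisors, Laplacian estimates, Schauder estimates.}

\begin{abstract}
We study the complex Monge--Amp\`ere equation on a compact K\"ahler
manifold with cone angles $2\pi\beta_k\in(0,2\pi)$ along a simple normal
crossing divisor. If the density relative to the conical volume form is
positive and H\"older continuous, we show that the bounded solution
defines a metric uniformly equivalent to the model cone metric. If the
density is $C^\alpha_\beta$ with $0<\alpha<\min_k\{1,\beta_k^{-1}-1\}$,
the solution lies in Donaldson's space $C^{2,\alpha}_\beta$. Thus the
Calabi--Yau theorem holds in the conical H\"older spaces with no loss of
regularity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension
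$n\ge2$, and let $D=D_1+\dots+D_m$ be a divisor with simple normal
crossings. We study the equation
\begin{equation}\label{eq:main}
 \omega_\varphi^n=\frac{e^F\omega^n}{\prod_k|s_k|^{2(1-\beta_k)}},
 \qquad \omega_\varphi=\omega+\ddb\varphi\ge0 .
\end{equation}
Here $0<\beta_k<1$, and $|s_k|$ is a smooth Hermitian norm of a defining
section of $D_k$. A solution is a bounded $\omega$-plurisubharmonic
function satisfying \eqref{eq:main} in the sense of Bedford and
Taylor~\cite{BT}.

A holomorphic chart is \emph{adapted} if $D=\{z_1\cdots z_p=0\}$ in it,
where $0\le p\le n$. In such a chart we renumber the angles so that
$\beta_j$ belongs to $\{z_j=0\}$, put $\beta_j=1$ for $j>p$, and set
\[
 w_j=z_j^{\beta_j},\qquad r_j=|w_j|,\qquad
 \cone=i\sum_j dw_j\wedge d\bar w_j .
\]
We write $d$ for the distance of $\cone$ and $B_r(x)$ for its balls, so
that $B_r:=B_r(0)=\{|w|<r\}$. Fix finitely many adapted charts, each
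containing $\overline{B_5}$, whose balls $B_1$ cover $X$. For a small
fixed $\delta_0>0$, the metric
\[
 \omega_\beta=\omega+\delta_0\,\ddb\sum_k|s_k|^{2\beta_k}
\]
is uniformly equivalent to $\cone$ in each chart \cite{Don,CGP}.

The space $C^\alpha_\beta(X)$ consists of the functions that are
$\alpha$-H\"older for the distance of $\omega_\beta$. Let
\[
 \alpha_*=\min\{1,\beta_1^{-1}-1,\dots,\beta_m^{-1}-1\},
\]
and use the unitary coframe $e_j=r_j\,dw_j/w_j$ for $j\le p$, $e_j=dz_j$
for $j>p$. Following Donaldson~\cite{Don}, for $0<\alpha<\alpha_*$ we say
that a real $(1,1)$-form is $C^\alpha_\beta$ if, in every chart, its
coefficients in this coframe extend to $\alpha$-H\"older functions on
$(B_1,d)$, and the coefficient of $e_j\wedge\bar e_k$ vanishes on
$\{z_j=0\}$ whenever $j\le p$ and $k\ne j$. Smooth forms have this
property. A continuous function that is $C^2$ off $D$ belongs to
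$C^{2,\alpha}_\beta(X)$ if
\[
 \|\varphi\|_{C^{2,\alpha}_\beta}
 =\|\varphi\|_{L^\infty}+\|\ddb\varphi\|_{C^\alpha_\beta}<\infty .
\]
H\"older continuity of $\partial\varphi$, which is often made part of the
definition, then follows from the linear theory \cite{Don,GS}.

\begin{theorem}\label{thm:lap}
Let $0<\alpha<1$ and $F\in C^\alpha_\beta(X)$. Every solution $\varphi$ of
\eqref{eq:main} satisfies
\begin{equation}\label{eq:lap}
 C^{-1}\omega_\beta\le\omega_\varphi\le C\omega_\beta,
 \qquad |\nabla\varphi|_{\omega_\beta}\le C ,
\end{equation}
with $C$ determined by $\alpha$, $\|F\|_{C^\alpha_\beta}$ and the
background data.
\end{theorem}

\begin{theorem}\label{thm:schauder}
Let $0<\alpha<\alpha_*$ and $F\in C^\alpha_\beta(X)$. Every solution
$\varphi$ of \eqref{eq:main} lies in $C^{2,\alpha}_\beta(X)$, and
\begin{equation}\label{eq:schauder}
 \|\varphi-\sup\nolimits_X\varphi\|_{C^{2,\alpha}_\beta}\le C ,
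\end{equation}
with $C$ determined by $\alpha$, $\|F\|_{C^\alpha_\beta}$ and the
background data.
\end{theorem}

By the background data we mean $X,\omega,D$, the angles, the Hermitian
norms, $\delta_0$ and the charts. Combined with the existence and
uniqueness of bounded solutions, the two theorems show that
$\omega_\varphi\mapsto F$ is a bijection from the $C^\alpha_\beta$ cone
metrics in $[\omega]$ onto the functions $F\in C^\alpha_\beta(X)$ for
which the right side of \eqref{eq:main} has mass $\int_X\omega^n$. They
also apply to K\"ahler--Einstein equations with a H\"older continuous
twisting potential.

\begin{corollary}\label{cor:ke}
Let $0<\alpha<\alpha_*$, $F\in C^\alpha_\beta(X)$ and
$\lambda\in\mathbb R$. If $\varphi$ solves \eqref{eq:main} with
$F+\lambda\varphi$ in place of $F$, then
$\varphi\in C^{2,\alpha}_\beta(X)$ and $\omega_\varphi$ is uniformly
equivalent to $\omega_\beta$.
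\end{corollary}

The range of $\alpha$ is that of the linear theory. The local potential
$|z_1|^{2\beta}+|z_1+z_2|^2$ shows why it is restricted: its volume form
is that of the model cone, while its mixed coefficient has modulus
$\beta^{-1}r_1^{1/\beta-1}$.

For smooth $F$, the case $D=\emptyset$ is Yau's theorem~\cite{Yau}.
Donaldson~\cite{Don} proved the linear Schauder estimate along a smooth
divisor. It was extended to normal crossings by Guo and Song~\cite{GS}
and by de Borbon and Edwards~\cite{dBE}. Cone metrics solving
\eqref{eq:main} were constructed by Brendle~\cite{Brendle} for smooth $D$
and $\beta\le1/2$, by Campana, Guenancia and P\u aun~\cite{CGP} for
normal crossings and $\beta_k\le1/2$, and by Jeffres, Mazzeo and
Rubinstein~\cite{JMR} for smooth $D$ and all $\beta<1$. Guenancia and
P\u aun~\cite{GP} obtained the Laplacian bound and H\"older continuity of
the metric for all normal crossing divisors and all $\beta_k<1$. These
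Laplacian bounds involve second derivatives of the density. Chen and
Wang~\cite{CW1,CW2} proved H\"older estimates for the metric along a
smooth divisor, assuming that it is already equivalent to the model.

For $D=\emptyset$, Chen and He~\cite{CH} bounded the Laplacian when
$F\in W^{1,q}$ with $q>2n$. Li, Wang and Zheng~\cite{LWZ} proved that
$F\in C^\alpha$ implies $\varphi\in C^{2,\alpha}$, answering a question
of Chen and Cheng. Seyyedali~\cite{Sey} obtained $W^{2,q}$ estimates for
continuous $F$ and reproved a Laplacian bound of Miao and Shen for Dini
continuous $F$. Interior estimates in $\C^n$ were proved in
\cite{DHHLSZ,HLT}. All these results have a smooth background metric.
When some $\beta_k>1/2$, the bisectional curvature of $\omega_\beta$ has
in general no lower bound \cite{GP}, and even the pluriharmonic function
$\re z_j$ can have unbounded real Hessian in the cone metric. To our
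knowledge, Theorems~\ref{thm:lap} and~\ref{thm:schauder} were open even
for a smooth divisor. We do not treat Dini or merely continuous densities.

We use several known devices. Chen, Zhou and
Zhu~\cite[Section~2.1]{CZZ} showed for the $\sigma_2$ equation that
concavity makes the Laplacian nearly constant around a maximum point of
its resolvent average. Lyu~\cite[Lemma~3.1]{Lyu} expressed this for
$\sigma_k$ as a variance bound, followed by the Cauchy--Schwarz
inequality that we use in \eqref{eq:cs}. Treating the radius of an
average as a complex variable goes back to Kiselman (see~\cite{Kis}).
Hung, Liu and Trudinger~\cite[Section~3]{HLT} vary a length
holomorphically to cancel the gradient of a barrier. The blow-up argument
for the exponent $\alpha$ is of the type used by Simon~\cite{Simon} and
by Chen and Wang~\cite{CW1,CW2}. The main new ingredient is
Lemma~\ref{lem:average}, an exact formula for the complex Hessian of
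Brownian averages on the cone. It replaces translation invariance, and
no curvature term appears in it.

Theorem~\ref{thm:lap} is established in Section~\ref{sec:lap}, and
Theorem~\ref{thm:schauder} and Corollary~\ref{cor:ke} in
Section~\ref{sec:holder}.

\section{Global Laplacian estimates}\label{sec:lap}

We rely on the following two results.

\begin{itemize}
\item[(K)] Let $0\le h\in L^q(X)$, $q>1$, and
$\int_Xh\,\omega^n=\int_X\omega^n$. Then $\omega_\varphi^n=h\,\omega^n$
has exactly one bounded solution with $\sup\varphi=0$
\cite{Kol98,Blocki}. It satisfies $\|\varphi\|_{C^\theta(X)}\le C$, where
$\theta\in(0,1)$ and $C$ depend only on $X,\omega,q$ and a bound for
$\|h\|_{L^q}$ \cite{Kol08,DDGHKZ}.
\item[(GP)] If $F$ is smooth on $X$, a solution of \eqref{eq:main} is
smooth on $X\setminus D$, and $\omega_\varphi$ is uniformly equivalent to
$\omega_\beta$ \cite[Theorem~A]{GP}.
\end{itemize}

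For bounded $F$, the density in \eqref{eq:main} lies in $L^q$ for some
$q>1$ depending on the angles, so (K) applies. The constants in (GP)
will not enter our estimates.

\subsection{Averages on the model cone}\label{sec:average}

In this subsection we work on $(\C^n,\cone)$, with
$D=\{z_1\cdots z_p=0\}$. Let $Y=\C^n\setminus D$ and let $\tY$ be its
universal cover. The map $w:\tY\to(\C^*)^p\times\C^{n-p}$ is a
holomorphic covering and a local isometry for the Euclidean metric on the
target. Functions on $Y$ are identified with their lifts. Unless stated
otherwise, derivatives are taken in $w$, and
\[
 H_u=(u_{j\bar k}),\qquad
 H_u[\xi]=\sum_{j,k}u_{j\bar k}\xi_j\bar\xi_k,\qquad \Delta u=\tr H_u .
\]
The deck transformation of a loop around $\{z_j=0\}$ multiplies $w_j$ by
$e^{2\pi i\beta_j}$. Hence it conjugates $H_u$ by a diagonal unitary
matrix.

\begin{lemma}\label{lem:gradient}
Consider a single factor $\C$ of angle $2\pi\beta$, $0<\beta\le1$. Let
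$x\notin D$, and let $v$ be bounded and smooth on
$B_{3\rho}(x)\setminus D$. Then
\[
 |v_w(x)|\le C_\beta\bigl(\rho^{-1}\sup|v|+\rho\sup|\Delta v|\bigr).
\]
\end{lemma}

\begin{proof}
Rescale to $\rho=1$. If $\beta=1$ or $|w(x)|\ge1$, apply the Euclidean
gradient estimate on a unit disc in the cover. Otherwise $B_3(x)$
contains $B_2$, where $v_{z\bar z}=\beta^2|z|^{2\beta-2}\Delta v$. We may
assume that $\Delta v$ is bounded. The logarithmic potential of
$v_{z\bar z}$ on $B_2$ is then bounded. It differs from $v$ by a bounded
harmonic function, which extends across the origin. On $B_2$ we have
$|\zeta|^{2\beta-2}\le C|\zeta|^{\beta-2}$, and
\[
 \int_\C\frac{|\zeta|^{\beta-2}}{|z-\zeta|}\,dA(\zeta)
 =C_\beta|z|^{\beta-1}\qquad(0<\beta<1).
\]
It follows that $|v_z|\le C|z|^{\beta-1}(\sup|v|+\sup|\Delta v|)$ on
$B_1$. Finally, $|v_w|=\beta^{-1}|z|^{1-\beta}|v_z|$.
\end{proof}

Let $W_t$ be Brownian motion in $\C^n$ with $W_0=0$ and generator
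$\Delta$. For $x\in\tY$, the path $w(x)+W_t$ almost surely misses the
hyperplanes $\{w_j=0\}$, $j\le p$. Denote by $x_t$ its lift starting at
$x$, and put $P_tv(x)=\E\,v(x_t)$. This is the heat semigroup of $\tY$.
For bounded continuous $v$, the function $P_tv$ is smooth for $t>0$.
Since $x_t$ is defined for all time, It\^o's formula shows that it is the
only bounded solution of $\partial_th=\Delta h$ with initial value $v$.
The law of $W$ is unitarily invariant, so $P_t$ preserves functions
lifted from $Y$.

If $\sup_{s\le t}|W^j_s|<r_j(x)$, the $j$th component of the path stays
in a flat disc. Otherwise we can join its endpoints through the vertex.
In both cases their distance in the $j$th factor is at most
$3\sup_{s\le t}|W^j_s|$. Let $T$ be an exponential random variable of
mean one, independent of $W$. Brownian scaling now gives
\begin{equation}\label{eq:moments}
 \E\,d(x,x_{tT})^q+\E\,|W_{tT}|^q\le C_qt^{q/2}\qquad(q>0),
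\end{equation}
where $d$ is evaluated on the projections to $Y$.

\begin{lemma}\label{lem:average}
Let $u$ be real and continuous on $\C^n$ and smooth on $Y$, with $H_u$
bounded. Suppose that $u-a|w|^2$ is constant outside a compact set, for
some $a\in\mathbb R$. Then
\[
 Q(x,t)=\E\,u(x_{tT})-u(x)
\]
is smooth on $Y\times(0,\infty)$, and
\begin{equation}\label{eq:Q}
 Q=t\,\E\,\Delta u(x_{tT}),\qquad
 \partial_tQ=\E\bigl[T\Delta u(x_{tT})\bigr].
\end{equation}
If $x\in\tY$ and $\ell$ is a complex linear form on $\C^n$, the complex
Hessian of $y\mapsto Q\bigl(y,te^{2\re\ell(w(y)-w(x))}\bigr)$ at $y=x$ is
\begin{equation}\label{eq:hessian}
 \xi\longmapsto
 \E\,H_u(x_{tT})\bigl[\xi+\ell(\xi)W_{tT}\bigr]-H_u(x)[\xi].
\end{equation}
\end{lemma}

\begin{proof}
For $u=|w|^2$ we have $Q=nt$, and the formulas are immediate. We may
therefore assume that $u$ has compact support. Applying
Lemma~\ref{lem:gradient} in each factor shows that $\nabla u$ is bounded.
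Put $U(x,\tau)=P_{|e^\tau|^2}u(x)$ for $\tau\in\C$. We claim that the
complex Hessian of $U$ on $\tY\times\C$ is
\begin{equation}\label{eq:joint}
 H_U(x,\tau)[(\xi,\sigma)]=\E\,H_u(x_t)[\xi+\sigma W_t],
 \qquad t=|e^\tau|^2 .
\end{equation}

\emph{Commutation for test functions.}
First let $\eta\in C_c^\infty(\C^*)$ on a single cone factor. By It\^o's
formula, $\Delta P_t\eta=P_t\Delta\eta$ and $|P_t\eta-\eta|\le Ct$.
Lemma~\ref{lem:gradient} with $\rho=\sqrt t$ gives
$|\partial_w(P_t\eta-\eta)|\le C\sqrt t$. Thus, on finite time intervals,
$\partial_wP_t\eta$ is a bounded solution of the heat equation on the
cover with initial value $\partial_w\eta$. Consequently
$\partial_wP_t\eta=P_t\partial_w\eta$, and likewise for
$\partial_{\bar w}$. On a flat factor these identities are clear.

The components of $W$ are independent. Hence, for a product
$\eta=\prod_j\eta_j(z_j)\in C_c^\infty(Y)$,
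\begin{equation}\label{eq:commute}
 (P_t\eta)_j=P_t(\eta_j),\qquad (P_t\eta)_{\bar k}=P_t(\eta_{\bar k}),
 \qquad (P_t\eta)_{j\bar k}=P_t(\eta_{j\bar k}),
\end{equation}
where the subscripts now denote derivatives. In the last identity the
derivatives fall on different factors if $j\ne k$, and form the Laplacian
of one factor if $j=k$. Sums of products are dense in $C_c^\infty(Y)$, so
\eqref{eq:commute} holds for every $\eta\in C_c^\infty(Y)$.

\emph{Dilations.}
The map $\delta_\tau:w\mapsto e^\tau w$ is defined on $Y$ by
$z_j\mapsto e^{\tau/\beta_j}z_j$, and it lifts to $\tY$. Scaling and
rotation invariance of $W$ give
\[
 (P_{|e^\tau|^2t}\,\eta)(\delta_\tau x)=P_t(\eta\circ\delta_\tau)(x).
\]
Take the complex Hessian of both sides in $(x,\tau)$ at $\tau=0$, in the
direction $(\xi-\sigma w(x),\sigma)$. Since $(x,\tau)\mapsto
(\delta_\tau x,\tau)$ is holomorphic, the left side gives the left side
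of \eqref{eq:joint} for $\eta$. On the right, the $\tau$ derivatives of
$\eta\circ\delta_\tau$ belong to $C_c^\infty(Y)$. By \eqref{eq:commute}
all derivatives pass through $P_t$, and we get
\[
 \E\,H_\eta(x_t)\bigl[\xi-\sigma w(x)+\sigma w(x_t)\bigr]
 =\E\,H_\eta(x_t)[\xi+\sigma W_t].
\]
This proves \eqref{eq:joint} for test functions.

\emph{Passage across the divisor.}
Choose a smooth $0\le\chi\le1$ with $\chi=1$ on $(-\infty,1]$ and
$\chi=0$ on $[2,\infty)$, and set
\begin{equation}\label{eq:cutoff}
 \chi_\eps=\prod_{j\le p}\chi\Bigl(\frac{\log r_j}{\log\eps}\Bigr).
\end{equation}
Because $u$, $\nabla u$ and $H_u$ are bounded,
\[
 |H_{\chi_\eps u}-H_u|\le C\sum_{j\le p}
 \Bigl(\mathbf 1_{\{r_j\le\eps\}}
 +\frac{\mathbf 1_{\{\eps^2\le r_j\le\eps\}}}{(r_j\log\eps)^2}\Bigr).
\]
The $j$th summand has integral $O(1/|\log\eps|)$ over the $w_j$ plane.
Since $r_j(x_t)=|w_j(x)+W^j_t|$ and $W_t$ is Gaussian,
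\[
 \E\bigl[(1+|W_t|^2)\,|H_{\chi_\eps u}-H_u|(x_t)\bigr]\longrightarrow0
\]
locally uniformly in $(x,t)\in\tY\times(0,\infty)$. In the same way
$P_t(\chi_\eps u)\to P_tu$. So \eqref{eq:joint} passes from $\chi_\eps u$
to $u$ in the sense of distributions, and hence pointwise.

\emph{The exponential time.}
The trace of \eqref{eq:joint} with $\sigma=0$ gives
$\partial_sP_su=P_s\Delta u$. Therefore
\[
 Q(x,t)=\int_0^\infty e^{-s/t}P_s\Delta u(x)\,ds ,
\]
which proves \eqref{eq:Q}. All $t$ derivatives of $Q$ are locally
bounded, and $(1-t\Delta)Q=t\Delta u$ on $Y$. Elliptic regularity shows
that $Q$ is smooth. Replace $\tau$ by $\tau+\frac12\log T$ in
\eqref{eq:joint} and average over $T$. This computes the complex Hessian
of $u(x)+Q(x,|e^\tau|^2)$, first in the sense of distributions and then
pointwise, as both sides are continuous. Restriction to the complex
hypersurface $\tau=\frac12\log t+\ell(w(y)-w(x))$ gives
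\eqref{eq:hessian}.
\end{proof}

\subsection{A maximum principle in position and scale}\label{sec:max}

\begin{proposition}\label{prop:lap}
If $F$ is smooth on $X$, then \eqref{eq:lap} holds with a constant
depending only on $\alpha$, $\|F\|_{C^\alpha_\beta}$ and the background
data.
\end{proposition}

\begin{proof}
All constants below have this dependence. Normalize $\sup\varphi=0$, and
put $\mu=\frac12\min\{\alpha,\theta\}$ and $\gamma=\mu/9$, with $\theta$
as in (K). Choose $C_0\ge1$ such that
$C_0^{-1}\cone\le\omega_\beta\le C_0\cone$ on $B_5$ in every chart. Set
\[
 N=1+\log(2C_0),\qquad A=C_0N,\qquad
 \psi=\varphi-\delta_0\sum_k|s_k|^{2\beta_k}+c_0 ,
\]
where $c_0$ is chosen so that $\inf\psi=0$. Then
$\ddb\psi=\omega_\varphi-\omega_\beta$, and (K) gives
$\|\psi\|_{C^{2\mu}_\beta}\le C$. By (GP), the number
\[
 M=\sup_{X\setminus D}e^{-A\psi}\tr_{\omega_\beta}\omega_\varphi
\]
is finite. It is enough to bound $M$. The lower bound for
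$\omega_\varphi$ then follows from the equation, and the gradient bound
from Lemma~\ref{lem:gradient}. Assume $M\ge1$. Choose $x_*\notin D$ where
the function defining $M$ is at least $M/2$, and a chart with
$x_*\in B_1$.

\emph{Extension of the potential.}
In this chart let $v$ be the sum of $\varphi$ and a fixed smooth
potential of $\omega$. On $B_5\setminus D$ we have $|v|\le C_1$ and
$0<H_v\le CM\,I$. Moreover $\log\det H_v-F$ is a fixed smooth function of
$z$. Lemma~\ref{lem:gradient} with $\rho=M^{-1/2}/3$ gives
$|\nabla v|^2\le CM$ on $B_4$.

Let $\kappa$ be smooth and convex, with $\kappa(s)=0$ for $s\le-1$ and
$\kappa(s)=s$ for $s\ge1$. Put
\[
 v_0=(C_1+1)(|w|^2-12),\qquad u=v_0+\kappa(v-v_0).
\]
Then $u=v$ on $B_3$ and $u=v_0$ outside $B_4$. We extend $u$ by $v_0$ to
$\C^n$, so that Lemma~\ref{lem:average} applies. The matrix $H_u$ is a
convex combination of $H_v$ and $H_{v_0}$ plus a nonnegative matrix of
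size at most $CM$. Hence
\begin{equation}\label{eq:global}
 H_u>0,\qquad \Delta u\le CM,\qquad \log\det H_u\ge-C\qquad\text{on }Y.
\end{equation}
For $x\in\overline{B_2}\setminus D$, $y\in Y$ and $d=d(x,y)$, we obtain
\begin{align*}
 u(y)&\le u(x)+C(d^{2\mu}+d^2),\\
 \log\det H_u(y)&\ge\log\det H_u(x)-Cd^{2\mu},\\
 \Delta u(y)&\le C_0Me^{A\psi(x)}+CMd^{2\mu}.
\end{align*}
For $y\in B_3$ these follow from the H\"older bounds for $\varphi$, $F$
and $\psi$. For other $y$ we have $d\ge1$ and use \eqref{eq:global}.
Let $t_0\in(0,1)$ be small, depending only on the data. By
\eqref{eq:moments} and \eqref{eq:Q}, for $0<t\le t_0$,
\begin{gather}
 0<Q(x,t)\le Ct^\mu,\qquad Q(x,t)\le2C_0Mte^{A\psi(x)},
 \label{eq:Qbounds}\\
 \E\log\det H_u(x_{tT})\ge\log\det H_u(x)-Ct^\mu .\label{eq:detmean}
\end{gather}

\emph{The test function.}
On $(\overline{B_2}\setminus D)\times[0,t_0]$ define
\[
 \Phi=\log\frac Qt+t^\gamma-b,\qquad
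 b=A\psi+N|w|^2+\eps\sum_{j\le p}\log\frac2{r_j}\ge0 .
\]
Here $Q/t$ is extended continuously by $\Delta u$ at $t=0$, and $\eps>0$
is so small that the last term of $b$ is at most one at $x_*$. That term
is pluriharmonic on $Y$. Since $A=C_0N$,
\begin{equation}\label{eq:barrier}
 H_b\le AH_u .
\end{equation}
The function $\Phi$ tends to $-\infty$ at $D$, so it has a maximum at
some point $(x,t)$. We have
\[
 \Phi(x_*,0)\ge\log\frac{M}{2C_0}-N-1,
 \qquad \Phi\le\log(2C_0M)+1-N|w|^2 ,
\]
the second inequality by \eqref{eq:Qbounds}. The choice of $N$ therefore
forces $x\in B_2$. Since $\Delta u$ is bounded and is smooth near $x$, we
have $Q(x,s)/s=\Delta u(x)+O(\sqrt s)$ as $s\to0$. As $\gamma<1/2$, this
excludes $t=0$. The lower bound for $\Phi(x,t)$ also gives
\begin{equation}\label{eq:lower}
 Q(x,t)\ge cMt .
\end{equation}
If $t=t_0$, then \eqref{eq:Qbounds} and \eqref{eq:lower} yield
$M\le Ct_0^{\mu-1}$, as required. It remains to exclude $0<t<t_0$.

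\emph{The second variation.}
Write $g(s)=s-e^{\gamma s}$. At $s=\log t$ we have $g'\ge1/2$ and
$g''=-\gamma^2t^\gamma$. Maximality means that
\[
 Q(y,t')\le\exp\bigl(\Phi(x,t)+g(\log t')+b(y)\bigr),
\]
with equality at $(x,t)$. Lift $x$ to $\tY$, and substitute
\[
 t'=te^{2\re\ell(w(y)-w(x))},\qquad \ell=-\partial b(x)/g'(\log t).
\]
With this choice the exponent has a critical point at $y=x$. Define the
random Hermitian form
\[
 G[\xi]=H_u(x_{tT})\bigl[\xi+\ell(\xi)W_{tT}\bigr],
 \qquad \overline G=\E\,G .
\]
Comparing complex Hessians at $x$, and using \eqref{eq:hessian} and
\eqref{eq:barrier}, we find
\begin{equation}\label{eq:matrix}
 \overline G[\xi]+\gamma^2t^\gamma Q\,|\ell(\xi)|^2
 \le(1+AQ)\,H_u(x)[\xi].
\end{equation}

Put $S=\Delta u(x_{tT})$ and $a=\sqrt t\,|\ell|$. Positivity of $H_u$
gives
\[
 |\tr G-S|\le S\bigl(2|\ell||W_{tT}|+|\ell|^2|W_{tT}|^2\bigr).
\]
By \eqref{eq:moments} and \eqref{eq:global},
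\begin{equation}\label{eq:traces}
 \E\,|\tr G-S|\le CM(a+a^2),\qquad \tr\overline G\le CM(1+a^2).
\end{equation}
Next, $\det G=|1+\ell(W_{tT})|^2\det H_u(x_{tT})$. The law of
$\ell(W_{tT})$ is rotation invariant, and the mean of $\log|1+\zeta|$
over any circle centered at the origin is nonnegative. Thus
\eqref{eq:detmean} implies
\begin{equation}\label{eq:detG}
 \E\log\det G\ge\log\det H_u(x)-Ct^\mu .
\end{equation}
The determinant of the left side of \eqref{eq:matrix} is at least
$\bigl(1+\gamma^2t^\gamma Q|\ell|^2/\tr\overline G\bigr)\det\overline G$.
Take logarithms and apply \eqref{eq:Qbounds}, \eqref{eq:lower},
\eqref{eq:traces} and \eqref{eq:detG}. The result is
\[
 \bigl(\log\det\overline G-\E\log\det G\bigr)
 +\log\Bigl(1+ct^\gamma\frac{a^2}{1+a^2}\Bigr)\le Ct^\mu .
\]
Both terms on the left are nonnegative. Since $\mu=9\gamma$, for small
$t_0$ we conclude that
\begin{equation}\label{eq:gap}
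 \log\det\overline G-\E\log\det G\le Ct^{9\gamma},
 \qquad a\le Ct^{4\gamma}.
\end{equation}

\emph{The first variation.}
Let $\lambda_j$ be the eigenvalues of $G$ relative to $\overline G$.
Then $\E\sum_j\lambda_j=n$, so the first quantity in \eqref{eq:gap}
equals $\E\sum_j(\lambda_j-1-\log\lambda_j)$. Using
$\lambda-1-\log\lambda\ge(\sqrt\lambda-1)^2$, we get
\[
 \E\sum_j|\lambda_j-1|
 \le\Bigl(\E\sum_j(\sqrt{\lambda_j}-1)^2\Bigr)^{1/2}
    \Bigl(\E\sum_j(\sqrt{\lambda_j}+1)^2\Bigr)^{1/2}
 \le Ct^{4\gamma}.
\]
Also $|\tr G-\tr\overline G|\le(\tr\overline G)\max_j|\lambda_j-1|$.
Together with \eqref{eq:traces} and \eqref{eq:gap}, this gives
$\E|S-\tr\overline G|\le CMt^{4\gamma}$. Since
$|S-\tr\overline G|\le CM$, $\E(T-1)=0$ and $\E(T-1)^2=1$,
\begin{equation}\label{eq:cs}
 \bigl|\E[(T-1)S]\bigr|
 \le\bigl(\E|S-\tr\overline G|^2\bigr)^{1/2}\le CMt^{2\gamma}.
\end{equation}
On the other hand, $\partial_t\Phi(x,t)=0$. By \eqref{eq:Q} and
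\eqref{eq:lower} this reads
\[
 \E[(T-1)S]=-\gamma t^\gamma\,\E S\le-cMt^\gamma .
\]
For $t_0$ small, independently of $M$ and $\eps$, this contradicts
\eqref{eq:cs}.
\end{proof}

\subsection{Approximation of the density}\label{sec:approx}

In an adapted chart, the coordinates
\begin{equation}\label{eq:zeta}
 \zeta_j=|z_j|^{\beta_j-1}z_j
\end{equation}
make $\cone$ uniformly equivalent to the Euclidean metric, and
$|\zeta_j|=r_j$.

\begin{proof}[Proof of Theorem~\ref{thm:lap}]
In each chart, compose $F$ with the $1$-Lipschitz map that replaces
$\zeta_j$ by $(1-\eps/|\zeta_j|)_+\zeta_j$ for $j\le p$. Then mollify in
$\zeta$ at radius $\eps/2$. For $j\le p$ the resulting function is
independent of $\zeta_j$ near $\{\zeta_j=0\}$, so it is smooth in $z$. A
smooth partition of unity now gives $F_i\in C^\infty(X)$ with $F_i\to F$
uniformly and $\|F_i\|_{C^\alpha_\beta}\le C\|F\|_{C^\alpha_\beta}$. Add
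constants tending to zero so that the right side of \eqref{eq:main} has
the correct mass.

Let $\varphi_i$ be the corresponding solutions with $\sup\varphi_i=0$.
By (K), a subsequence converges uniformly. Its limit solves
\eqref{eq:main} by the convergence theorem of Bedford and
Taylor~\cite{BT}, and so equals $\varphi-\sup\varphi$. The bounds of
Proposition~\ref{prop:lap} are uniform in $i$ and pass to the limit.
\end{proof}

\section{Global \texorpdfstring{$C^{2,\alpha}_\beta$}{C2,alpha} estimates}
\label{sec:holder}

We return to the model cone. A real $(1,1)$-form on an open subset of $Y$
is represented on $\tY$ by its Hermitian matrix $H$ in the coordinates
$w$. We denote by $\osc(H;x,r)$ the diameter of the set of values of $H$
on one component of the preimage of $B_r(x)\setminus D$. This number does
not depend on the component, and it is monotone under inclusion of balls.

Call the entry $H_{j\bar k}$ \emph{mixed} if $j\ne k$ and
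$\min\{j,k\}\le p$. If $j\le p$ and $k\neq j$, a loop around $\{z_j=0\}$
multiplies $H_{j\bar k}$ by $e^{-2\pi i\beta_j}\ne1$. The entries that
are not mixed are functions on $Y$. A constant Hermitian matrix is
\emph{parallel} if its mixed entries vanish. Deleting the mixed entries
of a matrix preserves the inequalities
\begin{equation}\label{eq:elliptic}
 K^{-1}I\le H\le KI .
\end{equation}
On $B_r$, the mixed entries are bounded by $C\osc(H;0,r)$. Hence, if $H$
satisfies \eqref{eq:elliptic}, there is a parallel matrix $E$ satisfying
\eqref{eq:elliptic} such that
\begin{equation}\label{eq:parallel}
 \sup_{B_r}|H-E|\le C\osc(H;0,r).
\end{equation}
For $J\subset\{1,\dots,p\}$, let $\mathcal C_J$ be the model cone in
which the factors with $j\notin J$ are replaced by flat planes. The
lemmas below apply to each of these finitely many cones.

\subsection{Decay of the oscillation}\label{sec:decay}

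The next lemma is a scale invariant estimate of Evans--Krylov type. For
related estimates see \cite[Section~7]{GP} and \cite{CW1}.

\begin{lemma}\label{lem:decay}
Let $H$ represent a smooth K\"ahler form on $B_R(x)\setminus D$. Suppose
that \eqref{eq:elliptic} holds and that $f=\log\det H$ satisfies
$|H_f|\le\Lambda$. There are $\sigma\in(0,1)$ and $C$, depending only on
$n$, the angles and $K$, such that
\begin{equation}\label{eq:decay}
 \osc(H;x,r)\le C\Bigl(\frac rR\Bigr)^\sigma
 \bigl(\osc(H;x,R)+\sqrt\Lambda\,R\bigr)\qquad(0<r\le R).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Balls centered at the vertex.}
Let $x=0$, and rescale to $R=1$. For a parallel $E$ satisfying
\eqref{eq:elliptic}, the function
\[
 \Psi_E=\tr(E^{-1}H)-\log\det(E^{-1}H)-n
\]
is defined on $B_1\setminus D$ and is comparable to $|H-E|^2$. Write
$Lv=\tr(H^{-1}H_v)$. Differentiating $\log\det H=f$ twice, and using that
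the form is closed, gives
\[
 LH_{j\bar k}=f_{j\bar k}
 +\tr\bigl(H^{-1}(\partial_jH)H^{-1}(\partial_kH)^*\bigr).
\]
The last term is a nonnegative matrix in $(j,k)$ whose trace is at least
$c|\nabla H|^2$. Therefore
\begin{equation}\label{eq:subsolution}
 L\Psi_E\ge c|\nabla H|^2-C\Lambda .
\end{equation}

Up to a constant factor, $L$ is the Laplace--Beltrami operator of the
K\"ahler form. After multiplication by the volume density, it becomes in
the coordinates \eqref{eq:zeta} a symmetric, uniformly elliptic operator
in divergence form. In these coordinates $B_r$ is a Euclidean ball. The
cutoffs \eqref{eq:cutoff} satisfy $\|\nabla\chi_\eps\|_{L^2(B_1)}\to0$.
For $0\le\phi\in C_c^\infty(B_1)$, testing \eqref{eq:subsolution} with
$\chi_\eps^2\phi^2\Psi_E$ shows that
$\Psi_E\in W^{1,2}_{\mathrm{loc}}(B_1)$. Testing with $\chi_\eps\phi$
then shows that \eqref{eq:subsolution} holds weakly across $D$.

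Let $\cO(r)=\min_E\sup_{B_r}\Psi_E$, the minimum being over parallel
matrices satisfying \eqref{eq:elliptic}. Fix $r<1/4$ and take $E$
realizing $\cO(4r)$. The Green function of the operator on $B_{4r}$ is at
least $cr^{2-2n}$ on $B_{2r}\times B_{2r}$, and its integral in either
variable is at most $Cr^2$ \cite[Theorem~7.1]{LSW}. Since
$\cO(4r)-\Psi_E\ge0$ on $B_{4r}$, inequality \eqref{eq:subsolution} gives
\[
 \cO(4r)-\Psi_E\ge cr^{2-2n}\int_{B_{2r}}|\nabla H|^2-C\Lambda r^2
 \qquad\text{on }B_r .
\]
Taking the infimum over $B_r$, we obtain
\begin{equation}\label{eq:energy}
 r^{2-2n}\int_{B_{2r}}|\nabla H|^2
 \le C\bigl(\cO(4r)-\cO(r)+\Lambda r^2\bigr).
\end{equation}

Let $E'$ be the parallel matrix obtained by deleting the mixed entries of
$H$ and averaging over $B_{2r}$. Then
\[
 \int_{B_{2r}}|H-E'|^2\le Cr^2\int_{B_{2r}}|\nabla H|^2 .
\]
For the entries that are not mixed, this is the Poincar\'e inequality.
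For a mixed entry with $j\le p$, the number
$|1-e^{2\pi i\beta_j}||H_{j\bar k}|$ is at most the integral of
$|\nabla H|$ over the circle around $\{z_j=0\}$ through the given point.
These circles have length at most $Cr$, and Cauchy--Schwarz gives the
claim.

Apply the local boundedness theorem for subsolutions
\cite[Theorem~4.1]{HL} to $\Psi_{E'}$. With \eqref{eq:energy}, it yields
\[
 \cO(r)\le Cr^{-2n}\int_{B_{2r}}\Psi_{E'}+C\Lambda r^2
 \le C_2\bigl(\cO(4r)-\cO(r)+\Lambda r^2\bigr).
\]
So $\cO(r)\le\frac{C_2}{C_2+1}\cO(4r)+\Lambda r^2$, and iteration gives
$\cO(r)\le Cr^{2\sigma}(\cO(1)+\Lambda)$. By \eqref{eq:parallel},
$\cO(r)$ is comparable to $\osc(H;0,r)^2$. This proves \eqref{eq:decay}
for $x=0$.

\emph{Arbitrary centers.}
Suppose first that $[r,R]$ meets none of the intervals
$I_j=(\beta_jr_j(x),2nr_j(x))$, $j\le p$. We may assume $4r\le R$. Let
$J$ be the set of $j\le p$ with $2nr_j(x)\le r$. For the other $j\le p$
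we have $R\le\beta_jr_j(x)$, so the disc of radius $R$ about $x$ in the
$j$th factor is Euclidean. Let $x'$ be obtained from $x$ by setting the
coordinates in $J$ equal to zero. Then
\[
 B_r(x)\subset B_{2r}(x')\subset B_{R/2}(x')\subset B_R(x),
\]
and $B_{R/2}(x')$ is holomorphically isometric to a ball centered at the
vertex of $\mathcal C_J$. The first step gives \eqref{eq:decay}.

If instead $[r,R]\subset\overline{I_j}$, then $R/r\le2n/\beta_j$ and
\eqref{eq:decay} follows from monotonicity. Any interval $[r,R]$ splits
into at most $2p+1$ intervals of these two kinds. Multiplying the
resulting bounds for $\osc(H;x,\rho)+\sqrt\Lambda\rho$ completes the
proof.
\end{proof}

\subsection{Two Liouville theorems}\label{sec:liouville}

For one cone factor, the nonlinear Liouville theorem below is due to Chen
and Wang~\cite{CW1}.

\begin{lemma}\label{lem:liouville}
Let $H$ represent a closed real $(1,1)$-form on $Y$ with locally H\"older
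coefficients. Then $H$ is constant in each of the following cases.
\begin{enumerate}
\item[(i)] The inequalities \eqref{eq:elliptic} hold and $\det H$ is
constant.
\item[(ii)] One has $|H|\le C(1+|w|)^\alpha$ with $0<\alpha<\alpha_*$,
and $\tr(E^{-1}H)$ is constant for some parallel $E>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally on $Y$, the matrix $H$ is the complex Hessian of a function with
H\"older second derivatives. In case (i) this function is smooth by the
Schauder theory. Apply Lemma~\ref{lem:decay} with $\Lambda=0$ and let
$R\to\infty$.

In case (ii), dilate the cone factors and change the flat coordinates
linearly so that $E=I$. The local potential has constant Laplacian, so
each entry $v$ of $H$ is harmonic on $\tY$. Write $w_j=r_je^{i\phi_j}$
for $j\le p$. Increasing $\phi_j$ by $2\pi\beta_j$ multiplies $v$ by one
of $1$ and $e^{\pm2\pi i\beta_j}$. Thus $v$ has a Fourier expansion
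$\sum_\nu v_\nu e^{i\nu\cdot\phi}$ with
\[
 \nu_j\in\beta_j^{-1}\mathbb Z+\{0,1,-1\}.
\]
In particular, either $\nu_j=0$ or $|\nu_j|\ge\alpha_*$. We regard
$v_\nu$ as a function of $w\in(\C^*)^p\times\C^{n-p}$ that is radial in
$w_1,\dots,w_p$. It satisfies
\[
 \Bigl(4\Delta-\sum_{j\le p}\frac{\nu_j^2}{r_j^2}\Bigr)v_\nu=0,
 \qquad |v_\nu|\le C(1+|w|)^\alpha .
\]

If $\nu=0$, then $v_\nu$ extends to a harmonic function on $\C^n$ of
sublinear growth, and is constant. Suppose that $\nu_l\ne0$, and fix
$\alpha'\in(\alpha,\alpha_*)$. For a large $\Gamma$ independent of
$R\ge1$, the function
\[
 2CR^\alpha\Bigl(\Gamma\Bigl(\frac{r_l}R\Bigr)^{\alpha'}
 +\frac{|w|^2}{R^2}\Bigr)+\eps\sum_{j\le p}\log\frac R{r_j}
\]
is a supersolution in $\{|w|<R\}$ off the hyperplanes, because
$\nu_l^2>(\alpha')^2$. It dominates $|v_\nu|$ on $\{|w|=R\}$ and near the
hyperplanes. By the maximum principle it dominates the absolute values of
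the real and imaginary parts of $v_\nu$. Let $\eps\to0$ and then
$R\to\infty$ to get $v_\nu=0$. Hence $v$ is constant.
\end{proof}

\subsection{The estimate with exponent \texorpdfstring{$\alpha$}{alpha}}
\label{sec:blowup}

\begin{proposition}\label{prop:holder}
Let $0<\alpha<\alpha_*$, and let $H$ represent a smooth K\"ahler form on
$B_3\setminus D$ satisfying \eqref{eq:elliptic}. Suppose that
$f=\log\det H$ has $\alpha$-H\"older seminorm at most $K$ for the
distance $d$, and that $H_f$ is bounded. Then
\[
 \osc(H;x,r)\le Cr^\alpha\qquad(x\in B_1,\ 0<r\le1).
\]
The constant depends only on $n$, the angles, $\alpha$ and $K$, and not
on the bound for $H_f$.
\end{proposition}

\begin{proof}
Decrease the exponent $\sigma$ of Lemma~\ref{lem:decay} so that
$\sigma\le\alpha$. Put $\delta(x)=2-|w(x)|$ and, for $0<\eps\le1$,
\[
 m_\eps(s)=s^\alpha+\eps s^\sigma,\qquad
 \Theta_\eps=\sup_{x\in B_2,\ 0<r\le\delta(x)}
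 \frac{\osc(H;x,r)}{m_\eps(r/\delta(x))}.
\]
Lemma~\ref{lem:decay} shows that $\Theta_\eps$ is finite. It suffices to
bound it uniformly in $H$ and $\eps$, and then let $\eps\to0$.

Suppose that $\Theta_i\to\infty$ along a sequence $H_i,\eps_i$. Choose
$x_i$ and $\rho_i\le\delta_i=\delta(x_i)$ such that
\[
 a_i:=\osc(H_i;x_i,\rho_i)
 \ge\tfrac12\Theta_i\,m_{\eps_i}(\rho_i/\delta_i).
\]
The numbers $a_i$ are bounded, so $\rho_i/\delta_i\to0$. Moreover
$\rho_i^\alpha\le4a_i/\Theta_i$. For $y\in B_{\delta_i/2}(x_i)$ and
$R\rho_i\le\delta_i/2$, the definition of $\Theta_i$ gives
\begin{equation}\label{eq:growth}
 \osc(H_i;y,R\rho_i)\le4a_i\max\{R^\sigma,R^\alpha\}.
\end{equation}

Pass to a subsequence along which $r_j(x_i)/\rho_i$ is bounded for $j$ in
a set $J\subset\{1,\dots,p\}$ and tends to infinity for the other
$j\le p$. Use the new coordinates $w_j/\rho_i$ for $j\in J$, and a branch
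of $(w_j-w_j(x_i))/\rho_i$ for $j\notin J$. The matrices $H_i$ then
represent K\"ahler forms on domains exhausting $\mathcal C_J$, away from
its divisor, and the points $x_i$ remain bounded. The oscillation of
$\log\det H_i$ on each bounded set is $O(\rho_i^\alpha)=o(a_i)$.

By \eqref{eq:parallel} and \eqref{eq:growth}, there are parallel matrices
$E_i$ on $\mathcal C_J$, satisfying \eqref{eq:elliptic}, such that
$G_i=(H_i-E_i)/a_i$ is uniformly bounded on $B_1$. By \eqref{eq:growth}
and the Arzel\`a--Ascoli theorem, we may assume that $a_i\to a$,
$E_i\to E$, and $G_i\to G$ locally uniformly off the divisor. The limit
represents a closed form with locally H\"older coefficients, and
$|G|\le C(1+|w|)^\alpha$.

If $a>0$, then $E+aG$ satisfies \eqref{eq:elliptic} and has constant
determinant. If $a=0$, the expansion
\[
 \log\det H_i=\log\det E_i+a_i\tr(E_i^{-1}G_i)+O(a_i^2)
\]
on bounded sets shows that $\tr(E^{-1}G)$ is constant. In either case
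Lemma~\ref{lem:liouville} shows that $G$ is constant, and hence parallel.

The functions $|G_i-G|$ are therefore single valued. By \eqref{eq:growth}
they are equicontinuous for the cone distance on bounded sets, up to the
divisor. So they converge to zero uniformly on bounded sets. This
contradicts $\osc(G_i;x_i,1)=1$ in the new coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schauder}]
Take $F_i$ and $\varphi_i$ from Section~\ref{sec:approx}. In one of the
fixed charts, let $H$ represent $\omega_{\varphi_i}$. It satisfies
\eqref{eq:elliptic} uniformly in $i$, by Proposition~\ref{prop:lap}. The
function $f=\log\det H$ differs from $F_i$ by a fixed smooth function of
$z$. Thus its $\alpha$-H\"older seminorm is uniformly bounded, and $H_f$
is bounded for each $i$. Proposition~\ref{prop:holder} gives
$\osc(H;x,r)\le Cr^\alpha$ for $x\in B_1$ and $r\le1$, uniformly in $i$.

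This bounds the H\"older norms of the entries that are not mixed. For
$j\le p$, the ball $B_{3r_j(x)}(x)$ contains the circle through $x$ around
$\{z_j=0\}$. Hence
\begin{equation}\label{eq:vanish}
 |H_{j\bar k}|\le Cr_j^\alpha\qquad\text{on }B_1,\quad j\le p,\ k\ne j .
\end{equation}
The coefficient of $i\,e_j\wedge\bar e_k$ is
$H_{j\bar k}e^{i(\phi_j-\phi_k)}$, where $\phi_l=\arg w_l$ for $l\le p$
and $\phi_l=0$ for $l>p$. Consider a mixed coefficient at two points
$x,y\in B_1\setminus D$ at a small distance $d$. If $r_l(x)\le4d$ for
some $l\in\{j,k\}$ with $l\le p$, both values are $O(d^\alpha)$ by
\eqref{eq:vanish}. Otherwise join $x$ to $y$ by a path in $Y$ of length
at most $2d$. Along it $H_{j\bar k}$ changes by $O(d^\alpha)$, and each
relevant $\phi_l$ changes by $O(d/r_l(x))$. By \eqref{eq:vanish}, the
change of phase contributes at most $Cr_l^{\alpha-1}d\le Cd^\alpha$.

We have shown that $\|\omega_{\varphi_i}\|_{C^\alpha_\beta}\le C$. Along
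a subsequence the coefficients converge uniformly, and the limit is
$\omega_\varphi$. It inherits the H\"older bound and the vanishing
condition. The Schauder estimate for the Euclidean Laplacian shows that
$\varphi$ is $C^2$ off $D$. Since $\omega$ is $C^\alpha_\beta$, and (K)
bounds the oscillation of $\varphi$, we obtain \eqref{eq:schauder}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ke}]
Since $\varphi$ is bounded, (K) shows that it is H\"older continuous.
Theorem~\ref{thm:lap} then applies to $F+\lambda\varphi$ with some
positive exponent. In particular $\varphi$ is Lipschitz for
$\omega_\beta$, and so $F+\lambda\varphi\in C^\alpha_\beta(X)$. Now apply
Theorem~\ref{thm:schauder}.
\end{proof}

\end{document}
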